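# Exact self-sustained oscillations in inviscid homogeneous shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unforced Euler equations in a shear-periodic box have Hölder-continuous solutions whose Reynolds-stress tensor equals, at every instant, any prescribed smooth, bounded, uniformly positive-definite history. The solutions obey the local energy balance with a spatially uniform dissipation rate. We apply this to Yakhot's energy–enstrophy model. If the first integral of one of its cycles lies below an explicit threshold, a time-periodic solution reproduces the energy, production and dissipation of that cycle exactly, in a box of any size. Above the threshold no flow, viscous or not, can do so. The solutions are weak, and neither their stability nor their origin as viscous limits is established.

Homogeneous shear is a standard test of turbulence models because its second moments depend on time alone. In a finite box, simulations show repeated bursts of energy and enstrophy [1]–[3]. Yakhot [4] described these bursts, in the limit of zero viscosity, by two ordinary differential equations based on dimensional estimates. Their solutions oscillate with a period independent of the box size. That argument does not show that the equations of motion have such solutions. Periodic orbits of the viscous problem have since been computed [5], and steady states close to plane Couette flow have been constructed with computer assistance [6]. Here we treat the regime of [4] itself, with zero viscosity, finite dissipation and fluctuations comparable to the mean velocity difference. We determine, up to a borderline case, which histories of the second moments can occur.

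The method is convex integration, and its main ingredients are known. Adding one plane wave at a time goes back to Nash [7], and the partition in velocity space to De Lellis and Székelyhidi [8]. Daneri and Székelyhidi [9] approximated arbitrary positive-definite stresses by Hölder flows. Isett [10] obtained the local energy inequality by treating the unresolved energy flux as an unknown. De Lellis and Kwon [11] cancelled this flux with skewed profiles and reached every exponent below 1/7; see also [12], [13]. Dissipative flows issuing from a vortex sheet were found in [14]. These works have no energy source, so their dissipative solutions cannot be periodic. What is added here is the sustaining shear, exact control of the whole stress tensor for all time, and the resulting criterion for the cycles of [4]. We do not improve the known Hölder exponents.

Write the velocity as $Sy\,\hat{\mathbf x}+u$, with $S>0$ and $u=(u_1,u_2,u_3)$. All fields are shear-periodic. They have periods $L_x$ in $x$ and $L_z$ in $z$, and
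$$g(x+SL_yt,\;y+L_y,\;z,\;t)=g(x,y,z,t).$$
The operators $\nabla$ and $D=\partial_t+Sy\partial_x$ preserve this property. The box average satisfies $\langle\nabla g\rangle=0$ and $\langle Dg\rangle=d\langle g\rangle/dt$. The Euler equations and the local energy balance are
$$\nabla\cdot u=0,\qquad Du+Su_2\hat{\mathbf x}+\nabla\cdot(u\otimes u)+\nabla p=0,\tag{1}$$
$$D\tfrac12|u|^2+Su_1u_2+\nabla\cdot\big[(\tfrac12|u|^2+p)u\big]=-\varepsilon .\tag{2}$$
They are understood in the sense of distributions, and $\varepsilon$ is the inertial dissipation of Duchon and Robert [15]. Put
$$Q=\langle u\otimes u\rangle,\qquad K=\tfrac12\operatorname{tr}Q,\qquad P=-SQ_{12}.$$
For spatially uniform $\varepsilon$, averaging (2) gives
$$\varepsilon=-SQ_{12}-\tfrac12\operatorname{tr}\dot Q=P-\dot K.\tag{3}$$
Every velocity field also satisfies the realizability conditions [16]
$$Q\ge0,\qquad\text{and hence}\qquad |P|\le SK.\tag{4}$$
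We shall show that there are essentially no other restrictions.

Let $\|g\|_n$ be the $C^n$ norm in space and time on the slab $|y|\le L_y$. Define inverse divergences of a scalar and of a vector by
$$\mathcal Vr=\nabla\Delta^{-1}(r-\langle r\rangle),\qquad \mathcal Rr=\nabla v+(\nabla v)^T-\nabla\nabla\Delta^{-1}\nabla\cdot v,\quad v=\Delta^{-1}(r-\langle r\rangle).$$
Both have zero mean and divergence $r-\langle r\rangle$, and $\mathcal Rr$ is symmetric. They are Fourier multipliers of degree $-1$. So are their commutators with $D$, because $D$ annihilates the modes $e^{ik(t)\cdot\mathbf x}$ with $\dot k=-Sk_1\hat{\mathbf y}$. Such multipliers map $L^4$ into $W^{1,4}\subset C^0$. The bound is uniform in time, since the lattice of periods recurs after a time $L_x/SL_y$. Therefore
$$\|\mathcal Vr\|_n\le C_n\|r\|_n,\qquad\|\mathcal Rr\|_n\le C_n\|r\|_n.\tag{5}$$

**Theorem 1.** *There is an absolute constant $\alpha>0$ with the following property. Let $Q(t)$, $t\in\mathbb R$, be a symmetric matrix, and let $u_0$ be a solenoidal shear-periodic field with zero mean. Assume that both are smooth and bounded together with all their derivatives, and that for some $c>0$*
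$$R_0:=Q-u_0\otimes u_0-\mathcal R\,(Du_0+Su_{0,2}\hat{\mathbf x})\ge cI.\tag{6}$$
*Define $\varepsilon(t)$ by (3). Then for every $\eta_0>0$ there is a solution $u,p\in C^\alpha$ of (1), (2), defined for all time, with*
$$\langle u\rangle=0,\qquad\langle u\otimes u\rangle(t)=Q(t),\qquad u-u_0=\nabla\times\Psi,\quad\|\Psi\|_0\le\eta_0 .$$
*Suppose also that $Q$ and $u_0$ have period $T$, and that either $u_0$ is independent of $x$ or $STL_y/L_x$ is an integer. Then $u$ and $p$ can be chosen with period $T$.*

For $u_0=0$ the hypothesis is simply $Q\ge cI$. The field $u_0$ allows us to prescribe the coherent part of the flow as well.

The proof works with *states*. A state is a set of smooth shear-periodic fields $(u,p,R,\kappa,\varphi)$, representing velocity, pressure, and the unresolved stress, energy and energy flux. We require that $R$ be symmetric, $\nabla\cdot u=0$, $\langle u\rangle=0$ and, with $E=\frac12|u|^2+\kappa$,
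$$Du+Su_2\hat{\mathbf x}+\nabla\cdot(u\otimes u+R)+\nabla p=0,\tag{7}$$
$$DE+S(u_1u_2+R_{12})+\nabla\cdot[(E+p)u+\varphi]=-\varepsilon,\tag{8}$$
$$\langle E\rangle=\tfrac12\operatorname{tr}Q,\qquad\langle u\otimes u+R\rangle-Q\ \text{ is a multiple of }I.\tag{9}$$
The *size* of a state is the largest $C^1$ norm of its five fields. For any smooth shear-periodic $\rho$, the shift
$$R\to R+\rho I,\qquad p\to p-\rho,\qquad\varphi\to\varphi+\rho u\tag{10}$$
maps states to states and leaves $\varphi-Ru$ unchanged.

A first state consists of $u_0$, $p_0=0$, $R_0$, $\kappa_0=\frac12\operatorname{tr}R_0$ and
$$\varphi_0=-E_0u_0-\mathcal V\big[DE_0+S(u_{0,1}u_{0,2}+R_{0,12})\big].$$
Equations (7) and (9) follow from (6). Equation (8) holds because the bracket has mean $-\varepsilon$. We now remove $R$, $\kappa$ and $\varphi$.

Call a unit vector $e$ *admissible* if it is orthogonal to a nonzero vector $(0,2\pi j/L_y,2\pi j'/L_z)$ with integers $j,j'$. Admissible vectors are dense on the sphere.

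**Lemma.** *Let $e$ be admissible, $M,N\ge1$ and $0<\eta\le\delta\le1$. Take a state of size at most $N$, and smooth shear-periodic functions $m,q$ with*
$$\|m\|_1,\|q\|_1\le N,\qquad\delta/M\le m\le M\delta,\qquad|q|\le M\delta^{3/2}.$$
*Then there is a state $(u',p,R',\kappa',\varphi')$ of size at most $C(N/\eta)^B$ such that*
$$u'-u=\nabla\times\Psi,\qquad\|\Psi\|_0\le C\eta,\qquad\|u'-u\|_0\le C\delta^{1/2},$$
$$\|R'-R+m\,e\otimes e\|_0+\|\kappa'-\kappa+\tfrac12m\|_0+\|\varphi'-\varphi+(m\,e\cdot u+q)e\|_0\le C\eta.\tag{11}$$
*Here $B$ is absolute, and $C$ depends only on $M$, $e$, $S$, the box and, in the periodic case, $T$.*

**Proof.** Put $X=N/\eta$ and $\ell=\eta/N^2$. Call a quantity *tame* if it is bounded by $C$ times an absolute power of $X$, independently of the frequency $\lambda$ chosen below. In particular $N$, $1/\eta$ and $1/\ell$ are tame.

Mollify with a nonnegative kernel $\varrho_\ell$ of radius $\ell$ and unit mass:
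$$g_\ell(\mathbf x,t)=\int g(\mathbf x+\zeta+Sys\,\hat{\mathbf x},\;t+s)\,\varrho_\ell(\zeta,s)\,d\zeta\,ds .$$
This preserves shear-periodicity and pointwise bounds. It gives
$$\|g-g_\ell\|_0\le C\ell\|g\|_1,\qquad \|g_\ell\|_n\le C_n\ell^{-n}\|g\|_0 .$$
Thus $u,m,q$ differ from their mollifications by at most $C\eta/N$. The function $\Pi=E+p$ differs from $\Pi_\ell$ by at most $C\eta$.

We first build a wave with prescribed second and third moments. The profile
$$W(s)=\sqrt{2/d}\,\sum_{n=1}^d\cos ns$$
has mean 0, mean square 1 and mean cube $g_d=\frac38(2/d)^{3/2}d(d-1)$. Fix $d$ so large that $g_d\ge6M^{5/2}$.

Let $\xi=(0,\xi_2,\xi_3)$ be the unit vector along the lattice vector orthogonal to $e$. Take a smooth $\psi\ge0$, supported in $(-1,1)$, with $\sum_l\psi(s-l)^2=1$. For $h\in[\ell,2\ell]$ set
$$\chi_l=\psi(\xi\cdot u_\ell/h-l),\qquad\sigma=\frac{2q_\ell}{g_d\,m_\ell^{3/2}\sum_l\chi_l^3}.$$
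At each point at most two consecutive $\chi_l$ are nonzero. Hence $\sum_l\chi_l^3\ge2^{-1/2}$ and $|\sigma|\le\frac12$. The map $\vartheta\mapsto\cos^3\vartheta-\sin^3\vartheta$ is a diffeomorphism from $(0,\pi/2)$ onto $(-1,1)$. Let $\vartheta$ be the preimage of $\sigma$.

With $\Lambda=3d+1$, $[l]=l\bmod2$ and $\Theta_l=\lambda(\xi\cdot\mathbf x-lht)$, define
$$f=m_\ell^{1/2}\sum_l\chi_l\Big[\cos\vartheta\;W(\Lambda^{2[l]}\Theta_l)-\sin\vartheta\;W(\Lambda^{2[l]+1}\Theta_l)\Big].\tag{12}$$
We choose $\lambda$ so that $\lambda\xi_2L_y$ and $\lambda\xi_3L_z$ are multiples of $2\pi$. Since $\xi$ has no streamwise component, $f$ is then shear-periodic. In the periodic case we also choose $h$ so that $\lambda hT$ is a multiple of $2\pi$, which is possible once $\lambda\ge2\pi/T\ell$.

Let $\mathcal O$ denote the class of sums of terms $g\,e^{i\lambda(n\xi\cdot\mathbf x-\omega t)}$ with the following properties. The number $n$ is an integer with $0<|n|\le C$, and $\omega$ is constant. The amplitude $g$ has tame derivatives of each fixed order, and $|n\,\xi\cdot u_\ell-\omega|\le Ch$ on its support. At most $C$ terms are nonzero at any point. Then
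$$f,\qquad f^2-m_\ell,\qquad f^3-2q_\ell\qquad\text{belong to }\mathcal O.\tag{13}$$
Indeed, at most four waves of (12) meet at a point, and their base frequencies are $1,\Lambda,\Lambda^2,\Lambda^3$. A product of at most three of their harmonics has $n=\sum_jn_j\Lambda^j$ with $|n_j|\le3d<\Lambda$. This vanishes only if every $n_j$ does, which forces all factors to come from one wave. The non-oscillating parts of $f^2$ and $f^3$ are therefore $m_\ell$ and $g_d\,m_\ell^{3/2}\sigma\sum_l\chi_l^3=2q_\ell$. The support condition follows from $|\xi\cdot u_\ell-lh|\le h$ on the support of $\chi_l$.

We use three rules for $\mathcal O$.

(a) The derivative $e\cdot\nabla$ maps $\mathcal O$ into itself, because $e\cdot\xi=0$.

(b) If $F\in\mathcal O$, then $(D+u_\ell\cdot\nabla)F=\lambda F_1+F_0$ with $F_0,F_1\in\mathcal O$. The amplitudes of $F_1$ are at most $Ch$ times those of $F$.

(c) Let $F_0,F_1\in\mathcal O$ be scalar or vector valued, with the amplitudes of $F_1$ at most $C\eta$. Then
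$$\lambda F_1+F_0=\nabla\cdot Y+r,\qquad\|Y\|_0\le C\eta+\text{tame}/\lambda,\qquad\|r\|_0\le\text{tame}/\lambda,$$
and $Y$ is symmetric in the vector case.

To prove (c), put $\hat g=g\xi$ for scalar $g$, and $\hat g=g\otimes\xi+\xi\otimes g-(g\cdot\xi)\,\xi\otimes\xi$ for vector $g$. For $\Phi=\lambda(n\xi\cdot\mathbf x-\omega t)$ we have
$$i\lambda n\,ge^{i\Phi}=\nabla\cdot(\hat g\,e^{i\Phi})-(\nabla\cdot\hat g)\,e^{i\Phi}.$$
Apply this identity once to $F_0$ and twice to $\lambda F_1$. It also shows that the mean of an element of $\mathcal O$ is at most $\text{tame}/\lambda$.

Define $\Psi$ by replacing each term $ge^{i\Phi}$ of $f$ with $ge^{i\Phi}(e\times\xi)/(i\lambda n)$. Then
$$w=\nabla\times\Psi=fe+\lambda^{-1}w_1,\qquad w_1\in\mathcal O,$$
and we put $u'=u+w$. Take $\lambda$ comparable to a large absolute power of $X$, so that each of the finitely many bounds "tame$/\lambda$" used here is at most $C\eta$. The bounds on $\Psi$ and $u'-u$ follow.

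Below, $O(\eta)$ means a field of supremum at most $C\eta$. No derivative of an unmollified field enters these fields or the new state. By (5), their $C^1$ norms are therefore bounded by $C$ times an absolute power of $X$. This gives the bound on the size.

Consider the momentum equation. Inserting $u'$, $p$ and $R-m\,e\otimes e$ into (7) leaves the residual
$$Dw+Sw_2\hat{\mathbf x}+\nabla\cdot(u\otimes w+w\otimes u+w\otimes w-m\,e\otimes e).$$
Up to the divergence of a symmetric $O(\eta)$ tensor, this equals
$$(D+u_\ell\cdot\nabla)w+w\,\nabla\cdot u_\ell+(w\cdot\nabla)u_\ell+Sw_2\hat{\mathbf x}+e\,(e\cdot\nabla)(f^2-m_\ell).$$
By (13) and (a)–(c), the residual is $\nabla\cdot Y+r$ with $Y$ symmetric and $Y,r=O(\eta)$. Its mean vanishes because $\langle w\rangle=0$. Hence (7) holds with
$$R'=R-m\,e\otimes e-Y-\mathcal Rr-\Gamma(t)$$
for any spatially constant symmetric matrix $\Gamma$. Moreover,
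$$u'\otimes u'+R'-u\otimes u-R=f\,(u_\ell\otimes e+e\otimes u_\ell)+(f^2-m_\ell)\,e\otimes e+O(\eta)-\Gamma.\tag{14}$$
Choose $\Gamma$ so that (14) has zero mean. The first two terms on the right belong to $\mathcal O$, so $\Gamma=O(\eta)$.

Now consider the energy equation. The function
$$\Xi=(e\cdot u_\ell)f+\tfrac12(f^2-m_\ell)$$
belongs to $\mathcal O$ and has amplitudes at most $CN$. Define $\kappa'$ by
$$E'=\tfrac12|u'|^2+\kappa'=E+\Xi-\langle\Xi\rangle .$$
Then $\kappa'=\kappa-\frac12m+O(\eta)$, and (9) holds for the new fields.

Put $\varphi^*=\varphi-(m\,e\cdot u+q)e$. The flux in (8) changes by
$$(\Xi-\langle\Xi\rangle)u'+\Pi w-(m\,e\cdot u+q)e .$$
By (13), $\Xi f-m_\ell\,e\cdot u_\ell-q_\ell$ belongs to $\mathcal O$. The change of flux therefore equals
$$\Xi u_\ell+Fe-\langle\Xi\rangle u'+O(\eta),\qquad F\in\mathcal O .$$
The field $\langle\Xi\rangle u'$ is solenoidal, and $\nabla\cdot(Fe)\in\mathcal O$ by (a). Rule (b) applies to $D\Xi+\nabla\cdot(\Xi u_\ell)$, and the resulting $F_1$ has amplitudes at most $ChN\le C\eta$. The change of the production term is given by (14). By (c), the residual of (8) is
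$$\nabla\cdot\tilde Y+\tilde r-d\langle\Xi\rangle/dt,\qquad\tilde Y,\tilde r=O(\eta).$$
Its mean is zero, since $E'-E$ and (14) have zero mean. It thus equals $\nabla\cdot\tilde Y+\tilde r-\langle\tilde r\rangle$. Setting $\varphi'=\varphi^*-\tilde Y-\mathcal V\tilde r$ gives (8) and completes (11). ∎

**Proof of Theorem 1.** Suppose that a state of size at most $N$ satisfies
$$R=\sum_{i=1}^Jm_i\,e_i\otimes e_i,\qquad\varphi-Ru=\sum_{i=1}^Jc_ie_i,\qquad\frac\delta M\le m_i\le M\delta,\qquad|c_i|\le M\delta^{3/2},\tag{15}$$
with admissible $e_i$ and $\|m_i\|_1,\|c_i\|_1\le N$. Apply the Lemma $J$ times, starting from $u^{(0)}=u$. At step $i$ use $e_i$, $m_i$ and
$$q_i=c_i+m_i\,e_i\cdot(u-u^{(i-1)}).$$
By induction $|q_i|\le M_i\delta^{3/2}$, where $M_i$ does not depend on $\delta$, $\eta$ or $N$. The total flux removed is
$$\sum_i(m_i\,e_i\cdot u^{(i-1)}+q_i)\,e_i=Ru+(\varphi-Ru)=\varphi .$$
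We call this procedure a *stage*. It produces a state with
$$\|R'\|_0+\|\varphi'\|_0+\|\kappa'-\kappa+\tfrac12\operatorname{tr}R\|_0\le C\eta,\qquad\|u'-u\|_0\le C\delta^{1/2}.\tag{16}$$
The new size is at most $C(N/\eta)^{B_J}$, where $B_J\ge1$ depends only on $J$.

For the first stage, take a small $\delta_1\le c/2$ and shift the first state by $\rho=-\delta_1$ in (10). Then $\kappa-\frac12\operatorname{tr}R=\frac32\delta_1$. The values of $R$ lie in a compact set of positive-definite matrices that does not depend on $\delta_1$.

By density, this set lies in the interior of the cone generated by finitely many $e_i\otimes e_i$ with admissible $e_i$. Near each of its points the coefficients can be chosen affine and positive, and a partition of unity makes them smooth positive functions of $R$. The $e_i$ span $\mathbb R^3$, so the $c_i$ can be chosen linear in $\varphi-Ru$. Thus (15) holds with $\delta=1$ and with $M$ independent of $\delta_1$. A stage with $\eta=\delta_1^3$ gives, for $n=1$,
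$$\|R_n\|_0+\|\varphi_n\|_0+\|\kappa_n-\tfrac32\delta_n\|_0\le\delta_n^2.\tag{17}$$
The norm $\|u_1\|_0$ is bounded independently of $\delta_1$; here and below the subscript $n$ labels the stage. Let $U=\|u_1\|_0+1$.

For the later stages we fix six admissible vectors close to $(1,\pm1,0)/\sqrt2$ and their cyclic permutations. The matrices $e_i\otimes e_i$ form a basis of the symmetric matrices, and $I$ has positive coefficients in this basis.

Suppose that (17) holds, $\|u_n\|_0\le U$, and the size is at most $N_n$, where $N_n\ge1/\delta_n$. Put $\delta_{n+1}=N_n^{-2}\le\delta_n^2$ and shift by
$$\rho_n=\tfrac13(2\kappa_n-\operatorname{tr}R_n)-\delta_{n+1}.$$
The shifted state has size at most $CN_n^2$ and satisfies
$$R/\delta_n=I+O(\delta_n),\qquad\kappa-\tfrac12\operatorname{tr}R=\tfrac32\delta_{n+1},\qquad|\varphi-Ru|\le CU\delta_n^2\le\delta_n^{3/2},$$
provided $\delta_1$ is small. Hence (15) holds with $J=6$, $\delta=\delta_n$ and a fixed $M$.

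A stage with $\eta=\delta_{n+1}^3$ gives (17) for $n+1$. The new size is at most $C\delta_{n+1}^{-4B_6}$, so we may take $N_{n+1}=\delta_{n+1}^{-\beta}$ with $\beta=5B_6$. For small $\delta_1$ the velocity increments sum to less than 1, which preserves $\|u_n\|_0\le U$.

For $n\ge2$ we have $N_{n+1}=\delta_n^{-2\beta^2}$. The increments of $u$ and $p$ are at most $C\delta_n^{1/2}$ in $C^0$ and at most $2N_{n+1}$ in $C^1$. By interpolation, $u_n$ and $p_n$ converge in $C^\alpha$ for $\alpha<1/(1+4\beta^2)$.

By (17), $R_n$, $\kappa_n$ and $\varphi_n$ tend to zero uniformly, so (7), (8) become (1), (2). By (9), $\langle u\otimes u\rangle-Q$ is a traceless multiple of $I$ and therefore vanishes. The potentials $\Psi$ sum to at most $C\delta_1^3\le\eta_0$. Every operation used preserves independence of $x$. Under either of the two stated conditions, every operation also preserves the period $T$. ∎

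We turn to the model of [4], Eqs. (17), (18) there:
$$2Z'=a(A-b)Z^2,\qquad A'=-\gamma(Z-Z_0)A.\tag{18}$$
The prime denotes $d/d(St)$, $Z=\sqrt K/(SL)$ with $L$ the integral scale, and $S^2A$ is the enstrophy. The constants $a,b,\gamma,Z_0$ are positive. The first equation is the budget $\dot K=P-\varepsilon$ with
$$K=S^2L^2Z^2,\qquad P=aA\,K^{3/2}/L,\qquad\varepsilon=ab\,K^{3/2}/L.\tag{19}$$
Differentiation shows that (18) conserves
$$H=2\gamma\,(\ln Z+Z_0/Z)+a\,(A-b\ln A).$$
As a function of $(\ln Z,\ln A)$, $H$ is strictly convex, tends to infinity in all directions, and has its minimum at the equilibrium $(Z_0,b)$. Every other positive solution is therefore periodic. In particular, the blow-up reported in [4] is a large but finite excursion. Define
$$A_*=\frac{2\gamma+ab}{a(1+2\gamma Z_0)},\qquad H_*=(2\gamma+ab)(1-\ln A_*)-2\gamma\ln a .$$

**Theorem 2.** *Consider a nonconstant positive solution of (18).*

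*(i) Suppose $abZ_0<1$ and $H<H_*$. Then in every shear-periodic box there is a Hölder-continuous solution of (1), (2) with the same period in time, whose energy, production and local dissipation are given exactly by (19). It can be chosen so that, after coarse-graining at a suitable scale, its enstrophy differs from $S^2A$ by less than any given tolerance at all times.*

*(ii) Suppose $abZ_0\ge1$ or $H>H_*$. Then no velocity field has the energy and production (19) throughout the cycle, whatever the viscosity.*

**Proof.** From (19), $P/SK=aAZ$. If $abZ_0\ge1$, the cycle contains a point with $Z=Z_0$ and $A>b$, where (4) fails.

Let $abZ_0<1$. In logarithmic variables $aAZ=1$ is a straight line, and the equilibrium lies on the side $aAZ<1$. On this line
$$H=a(1+2\gamma Z_0)A-(2\gamma+ab)\ln A-2\gamma\ln a ,$$
which has the minimum $H_*$ at $A=A_*$. By convexity, the cycle stays strictly on the side of the equilibrium if $H<H_*$, and crosses the line if $H>H_*$. This proves (ii).

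For (i), set
$$Q_{11}=Q_{22}=\tfrac12(K+P/S),\qquad Q_{12}=-P/S,\qquad Q_{33}=K-P/S,\qquad Q_{13}=Q_{23}=0 .$$
This matrix has trace $2K$, and its least eigenvalue is $\frac12(K-P/S)>0$. Take
$$u_0=(S/k)\sqrt{2A}\,\sin kz\;\hat{\mathbf y},\qquad k\in(2\pi/L_z)\,\mathbb N,$$
whose enstrophy is $S^2A$. By (5), $R_0=Q+O(1/k)$, so (6) holds for large $k$. Theorem 1 gives a periodic solution, and (3) gives the dissipation in (19).

Finally, convolve $u$ with a Schwartz kernel whose Fourier transform equals 1 at $\pm k\hat{\mathbf z}$. The result differs from $u_0$ by $O(\eta_0)$ in $C^1$ in space, and $\eta_0$ is arbitrary. ∎

The solutions chosen in this proof do not depend on $x$. Adding a small $x$-dependent field to $u_0$ gives three-dimensional solutions with the same $K$, $P$ and $\varepsilon$. When $STL_y/L_x$ is rational, these too can be made time-periodic by working with an integer fraction of $L_x$.

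The strict inequality in Theorem 1 cannot simply be dropped. Suppose that a continuous solution of (1) had $|P|=SK>0$ on an interval of time. Then $u=v\,(\mp1,1,0)$ with a fixed sign. Incompressibility requires $k_2(t)=\pm k_1$ for every Fourier mode of $v$ while that mode is nonzero. Since $\dot k_2=-Sk_1$, only modes with $k_1=k_2=0$ can occur. For these, (1) gives $\partial_tu_2=0$ and $\partial_tu_1=-Su_2$, which is incompatible with $u_1=\mp u_2\not\equiv0$. We do not decide the single orbit $H=H_*$, which attains equality at one instant per period.

Theorem 1 also shows what the conservation laws leave undetermined. Let $K>0$ be any smooth periodic function with $\dot K<SK$, and choose $\mu$ with $\max(\dot K/K)<\mu<S$. Taking $P=\mu K$ gives a solution with energy $K$ and dissipation $\mu K-\dot K>0$. Conversely, (3) and (4) force $\dot K\le SK$ whenever $\varepsilon\ge0$.

In this class of solutions, therefore, the period and the amplitude of the oscillation are arbitrary. No bound of the form $K\le CS^2L^2$ or $\varepsilon\le CS^3L^2$ holds with $L$ the box size. The coherent enstrophy can be prescribed independently and may lead or lag the energy. Two solutions can share the whole past of $Q$ and have different futures. The particular form of (18), like that of any deterministic second-moment closure, must thus rest on something beyond (1) and (2).

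In summary, the oscillations proposed in [4] are carried by exact, unforced, locally dissipative solutions of the Euler equations when $abZ_0<1$ and $H<H_*$. The same cycle, with the same period, occurs in every box. Apart from the borderline orbit, the remaining cycles cannot occur in any flow.

These results fall short of an explanation of the bursts seen in simulations. The solutions are weak, their Hölder exponent is small, and their enstrophy is matched only after coarse-graining. We have not shown that they attract other solutions or that they are limits of unforced viscous flows. Whether the Navier–Stokes equations in a shear-periodic box have an attracting oscillation is not settled here.
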